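\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Determinantal powers]{Determinantal powers of stable polynomials of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a matroid of rank three on seven elements whose Rayleigh differences are all sums of squares, although no power of its basis generating polynomial has a definite determinantal representation. Thus SOS-Rayleigh matroids need not be weakly determinantal. No example has fewer elements. We also find all multidegrees in which the Helton-Vinnikov theorem holds for real stable polynomials, whether over the reals, the complex numbers or the quaternions, or after taking a power.
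\end{abstract}

\maketitle

\section{Introduction}

A polynomial $h\in\R[x_1,\dots,x_d]$ is \emph{real stable} if it does not vanish when all of its variables lie in the open upper half plane $\C_+$. Such polynomials are closely related to hyperbolic polynomials and play a role in matroid theory, probability and optimization; see \cite{COSW}, \cite{Wagner}. The basic examples are
\begin{equation}\label{detrep}
h(x)=c\det(A_0+x_1A_1+\dots+x_dA_d),
\end{equation}
where $c\in\R\setminus\{0\}$, the matrices are self-adjoint, and $A_1,\dots,A_d$ are positive semi-definite with sum $I$. We call $h$ \emph{$\F$-determinantal} if \eqref{detrep} holds with matrices over $\F=\R$, $\C$ or the quaternions $\HH$. The size of the matrices is then the total degree of $h$. Over $\HH$ we use the Moore determinant, which is the product of the eigenvalues (see \cite{Aslaksen}). The square of an $\HH$-determinantal polynomial is $\C$-determinantal, and the square of a $\C$-determinantal polynomial is $\R$-determinantal.

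Borcea and Br\"and\'en \cite{BB} put the theorem of Helton and Vinnikov \cite{HV} in the following form.

\begin{thma}
Every real stable polynomial in at most two variables is $\R$-determinantal.
\end{thma}

In more variables one might hope that some power of $h$ is determinantal, in which case the choice of $\F$ is immaterial. This holds for quadratic polynomials \cite{NT}. Br\"and\'en \cite{Bobs} showed that it fails for a quartic in eight variables attached to the V\'amos matroid, and Saunderson \cite{Saunderson} found a hyperbolic cubic in $43$ variables for which it fails. For recent work on the weaker property that the hyperbolicity cone be spectrahedral, see \cite{KN}, \cite{Netzer}, \cite{OpenAI}.

The standard test for a determinantal power uses the \emph{Rayleigh differences}
\[
\Delta_{ij}h=\partial_ih\,\partial_jh-h\,\partial_i\partial_jh .
\]
Recall that $h$ is \emph{multi-affine} if it has degree at most one in each variable.

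\begin{thmb}
\
\begin{enumerate}
\item \textup{(\cite{Bhpp})} A nonzero real multi-affine polynomial is stable if and only if all of its Rayleigh differences are nonnegative on $\R^d$.
\item \textup{(\cite{KPV})} If a power of $h$ is determinantal, then every $\Delta_{ij}h$ is a sum of squares of real polynomials.
\end{enumerate}
\end{thmb}

For a matroid $M$, let $h_M=\sum_B\prod_{i\in B}x_i$, summed over the bases $B$. Following Kummer and Sert \cite{KS}, $M$ is \emph{weakly determinantal} if $h_M^k=\det(\sum x_iA_i)$ for some $k\geq1$ and positive semi-definite matrices $A_i$. It is \emph{SOS-Rayleigh} if every $\Delta_{ij}h_M$ is a sum of squares. By Theorem B,
\[
\text{weakly determinantal}\ \Longrightarrow\ \text{SOS-Rayleigh}\ \Longrightarrow\ h_M\text{ is stable}.
\]
The V\'amos matroid shows that the second implication cannot be reversed \cite{WW}, \cite{KPV}, and \cite{KS} contains further examples on eight elements. To our knowledge it has remained open whether the first can be reversed. Our main theorem says that it cannot.

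\begin{theorem}\label{mainthm}
Let $M$ be the matroid of rank three on $\{1,\dots,7\}$ with
\[
h_M=\sum_{i<j<l}x_ix_jx_l-x_1x_2x_6-x_2x_3x_7 .
\]
Then $M$ is SOS-Rayleigh but not weakly determinantal. Every matroid on at most six elements is weakly determinantal.
\end{theorem}

The proof is in Section \ref{sec:main}. This matroid is called $F_7^{-5}$ in \cite{COSW}, and its polynomial was already known to be stable. Sums of squares certificates for small matroids were computed in \cite{WW}, \cite{KS}; we write ours out so that they can be checked by hand. The new ingredient is the obstruction. We show that the matrices in a representation of $h_M^k$ must contain a copy of the quaternions, and that this copy leaves no room for the last two elements. It does not rely on rank inequalities, as the argument in \cite{Bobs} does.

Quaternions also give positive results. Our second theorem determines exactly how far Theorem A extends under restrictions on the degree in each variable.

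\begin{theorem}\label{degthm}
Let $n=(n_1,\dots,n_d)$ with $n_1\geq\dots\geq n_d\geq1$, and let $\mathcal S_n$ be the set of real stable polynomials of degree at most $n_j$ in $x_j$ for each $j$.
\begin{enumerate}
\item[(a)] Every member of $\mathcal S_n$ is $\R$-determinantal if and only if $d\leq2$.
\item[(b)] Every member of $\mathcal S_n$ is $\C$-determinantal if and only if $d\leq 2$ or $n=(n_1,n_2,1)$.
\item[(c)] Every member of $\mathcal S_n$ is $\HH$-determinantal if $d\leq2$, $n=(n_1,n_2,1)$ or $n=(n_1,1,1,1)$.
\item[(d)] For every $n$ not listed in \textup{(c)}, some member of $\mathcal S_n$ has no determinantal power.
\end{enumerate}
\end{theorem}

See Section \ref{sec:deg} for the proof. Much of this statement can be assembled from the literature: the $\R$- and $\C$-determinantal cases come from Theorem A and Theorem C below, and Br\"and\'en's example handles $(2,2,2)$ and $(2,2,1,1)$. We supply the two missing cases. For $(n_1,1,1,1)$ we turn a sum of squares into a quaternionic matrix. For $(1,1,1,1,1)$ we give, in Section \ref{sec:ex}, a stable polynomial with coefficients $0,\pm1$ that has a Rayleigh difference which is not a sum of squares. By Theorem B and part (c), five is the least number of variables in which this can happen to a multi-affine polynomial.

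In homogeneous form the quaternionic case reads as follows.

\begin{corollary}\label{cor}
Let $P\in\R[x_0,\dots,x_4]$ be homogeneous of degree $N$, of degree at most one in each of $x_2,x_3,x_4$, and hyperbolic with respect to every $(0,v)$ with $v\in(0,\infty)^4$. Then there are $c\in \R$ and $2N\times2N$ complex self-adjoint matrices $A_0,\dots,A_4$, the last four positive semi-definite with sum $I$, such that
\[
P(x)^2=c\det(x_0A_0+\dots+x_4A_4).
\]
\end{corollary}

The closest earlier result is due to Knese \cite{Ksemi}, who showed that a polynomial of this kind in four variables, affine in two of them, divides a determinantal polynomial. It rests on sums of squares formulas in degree $(n,1,1)$ on the tridisk; see also \cite{Ktri}. Al Ahmadieh and Vinzant \cite{AV} relate Hermitian representations of multi-affine polynomials to factorizations of Rayleigh differences, and our construction is a quaternionic relative of theirs.

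For part (b) we use Kummert's realization theorem \cite{Kummert} (see \cite{Kkum} for a modern proof), together with the passage from unitary to self-adjoint matrices in \cite{Ksemi}. Here $\D$ is the open unit disk.

\begin{thmc}
Let $\phi$ be a rational inner function on $\D^2$ whose numerator in lowest terms has bidegree $(n_1,n_2)$, and put $Z=\diag(z_1I_{n_1},z_2I_{n_2})$. Then there is a unitary matrix $\left(\begin{smallmatrix}D&C\\B&A\end{smallmatrix}\right)$ of size $n_1+n_2+1$ such that $\phi=A+BZ(I-DZ)^{-1}C$.
\end{thmc}

\section{Proof of Theorem \ref{mainthm}}\label{sec:main}

We first show that $M$ is not weakly determinantal. The starting point is that a determinantal power produces a representation of the matroid with unitary matrices as coordinates. Representations of this type belong to the theory of skew partial fields of Pendavingh and van Zwam \cite{PvZ}.

\begin{lemma}\label{unitary}
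Let $M$ be a loopless matroid of rank $r$, and suppose $h_M^k=\det(\sum x_iA_i)$ with complex positive semi-definite $A_i$. Then there are $rk\times k$ matrices $V_i$ with the following property. For each basis $B$ the matrix $V_B=(V_b)_{b\in B}$ is invertible, and if
\[
V_j=\sum_{b\in B}V_bu_b,\qquad j\notin B,
\]
then $u_b$ is unitary when $(B\setminus\{b\})\cup\{j\}$ is a basis and is zero otherwise.
\end{lemma}

\begin{proof}
The $A_i$ have size $rk$. For a basis $B$ we have $\det(\sum_Bx_bA_b)=\prod_Bx_b^k$. So $S=\sum_BA_b$ is positive definite and $\det(S+tA_b)=(1+t)^k$, which shows that $A_b$ has rank $k$. Every element lies in a basis, so we may write $A_i=V_iV_i^*$ with $V_i$ of size $rk\times k$, and then $|\det V_B|=1$. Now put $x_j=1$, put $x_b=1/y_b$ for $b\in B$, and set the other variables to zero. This gives
\[
\det\Big(I_k+\sum_{b\in B}y_bu_b^*u_b\Big)=\Big(1+{\sum}'y_b\Big)^k,
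\]
where the last sum runs over those $b$ for which $(B\setminus\{b\})\cup\{j\}$ is a basis. Hence the eigenvalues of $u_b^*u_b$ are all $1$ for these $b$ and all $0$ for the others.
\end{proof}

The property in the lemma survives if we multiply all $V_i$ on the left by one invertible matrix, or any one $V_i$ on the right by a unitary.

Suppose now that the matroid of Theorem \ref{mainthm} is weakly determinantal. Its only dependent triples are $\{1,2,6\}$ and $\{2,3,7\}$. Write block columns as triples and write $1$ for $I_k$. Using the two operations just mentioned, we may assume that $V_1,V_2,V_3$ are the standard block columns and that
\begin{equation}\label{config}
V_4=(1,1,1),\quad V_5=(\alpha,1,\gamma^{-1}),\quad V_6=(z,1,0),\quad V_7=(0,t,1)
\end{equation}
with $\alpha,\gamma,z,t$ unitary.

We get relations among these matrices by projecting from an element $p$. Let $\pi:\C^{3k}\to\C^{2k}$ be linear with kernel equal to the range of $V_p$, and suppose $\pi V_a=(1,0)$. If $\pi V_l=(X_l,Y_l)$ with $Y_l$ unitary, call $s_l=X_lY_l^{-1}$ the \emph{slope} of $l$. Modulo the range of $V_p$,
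\[
V_m\equiv V_a(s_m-s_l)Y_m+V_lY_l^{-1}Y_m .
\]
By Lemma \ref{unitary}, $s_m-s_l$ is therefore unitary whenever $\{p,a,l\}$ and $\{p,l,m\}$ are bases.

For $p=1,2,3$ let $\pi$ delete the $p$-th coordinate. Then:
\begin{itemize}
\item from $p=3$, the elements $4,5,6$ have slopes $1,\alpha,z$;
\item from $p=1$, the elements $4,5,7$ have slopes $1,\gamma,t$;
\item from $p=2$, the elements $4,5$ have slopes $1,\alpha\gamma$.
\end{itemize}
Within each list all differences are unitary.

If $u$ and $u-1$ are both unitary, then $u+u^*=1$. So $u^{-1}=1-u$, and $u=(1+\hat u)/2$ with $\hat u^*=-\hat u$ and $\hat u^2=-3$. For two such matrices,
\begin{equation}\label{anti}
u-v\text{ is unitary}\iff \{\hat u,\hat v\}:=\hat u\hat v+\hat v\hat u=-2 .
\end{equation}
This applies to $\alpha,\gamma,\gamma^{-1},z,t$. As $\alpha-\gamma^{-1}$ is unitary, $\{\hat\alpha,\hat\gamma\}=2$. It follows that $\qk=-(\hat\alpha+\hat\gamma)/2$ and $e=(\hat\alpha-\hat\gamma)/2$ anticommute and satisfy $\qk^2=-1$, $e^2=-2$. Put $\qi=(\qk e+e)/2$ and $\qj=(\qk e-e)/2$. The skew-adjoint matrices $\qi,\qj,\qk$ obey the quaternion relations, and
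\begin{equation}\label{alphagamma}
\hat\alpha=\qi-\qj-\qk,\qquad \hat\gamma=-\qi+\qj-\qk .
\end{equation}

Next project from $p=4$, using $\pi(\xi_1,\xi_2,\xi_3)=(\xi_1-\xi_3,\xi_2-\xi_3)$. The slope of $5$ is
\[
\beta=(\alpha-\gamma^{-1})(1-\gamma^{-1})^{-1}=-\qk\gamma^{-1}=\tfrac12(1-\qi-\qj-\qk).
\]
The slope of $6$ is $z$, and the slope of $7$ is $(1-t)^{-1}=t$. So $z-\beta$, $t-\beta$ and $z-t$ are unitary.

Applying \eqref{anti} to $z-\alpha$ and $z-\beta$ gives $\{\hat z,\qi\}=0$ and $\{\hat z,\qj+\qk\}=2$. Thus $\hat z+(\qj+\qk)/2$ anticommutes with both $\qi$ and $\qj+\qk$, and so does the invertible matrix $\qj-\qk$. The same reasoning applies to $t-\gamma$ and $t-\beta$, with $\qi$ and $\qj$ exchanged. Hence
\begin{equation}\label{zt}
\hat z=-\tfrac12(\qj+\qk)+(\qj-\qk)R,\qquad \hat t=-\tfrac12(\qi+\qk)+(\qi-\qk)S,
\end{equation}
where $R$ and $S$ are self-adjoint and commute with $\qi,\qj,\qk$. From $\hat z^2=\hat t^2=-3$ we get $R^2=S^2=5/4$.

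One condition is left, namely $(\hat z-\hat t)^2=-4$. We have $\hat z-\hat t=X_1\qi+X_2\qj+X_3\qk$ with
\[
X_1=\tfrac12-S,\qquad X_2=R-\tfrac12,\qquad X_3=S-R,
\]
so that
\[
-4=-(X_1^2+X_2^2+X_3^2)+[X_2,X_3]\qi+[X_3,X_1]\qj+[X_1,X_2]\qk .
\]
Expansions in $1,\qi,\qj,\qk$ with coefficients commuting with $\qi,\qj,\qk$ are unique. Therefore $R$ and $S$ commute and $\sum X_j^2=4$. But on a common eigenvector of $R$ and $S$, the matrix $\sum X_j^2$ acts as $3\pm\sqrt5$ if the two eigenvalues agree and as $8$ if they differ. This contradiction shows that $M$ is not weakly determinantal.

\medskip

We now check that $M$ is SOS-Rayleigh. Rename the variables as
\[
(x_2;\,x_1,x_6;\,x_3,x_7;\,x_4,x_5)=(y;\,a,a';\,b,b';\,c,d).
\]
Put $s=a+a'$, $t=b+b'$, $r=c+d$, and let $Q(X,Y)=X^2+XY+Y^2$. We have $\Delta_{ii}h_M=(\partial_ih_M)^2$, and up to automorphisms of $M$ there are six pairs of distinct elements. Expanding both sides verifies the following identities.
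\begin{align*}
\Delta_{cd}={}&Q\big(ys+aa'+\tfrac13st,\ yt+bb'+\tfrac13st\big)+\tfrac{11}{48}s^2t^2\\
&+\tfrac3{16}(a-a')^2t^2+\tfrac3{16}(b-b')^2s^2+\tfrac1{16}(a-a')^2(b-b')^2,\\[3pt]
\Delta_{yc}={}&\tfrac14(a-a')^2Q(d,t)+\tfrac14(b-b')^2Q(d,s)\\
&+\tfrac1{32}\big(4st+3d(s+t)\big)^2+\tfrac{11}{32}d^2(s+t)^2+\tfrac18d^2(s-t)^2,\\[3pt]
\Delta_{ac}={}&(bb'+yt+g)^2+(a'd+g)^2+\tfrac12(b^2+b'^2)(a'^2+d^2)+\tfrac12y^2d^2,\\[3pt]
\Delta_{ya}={}&\big(a'(t+r)+\tfrac12(cd+tr)\big)^2+E,\\[3pt]
\Delta_{aa'}={}&\big(y(t+r)+bb'+\tfrac12(cd+tr)\big)^2+E,\\[3pt]
\Delta_{ab}={}&\big(cd+\tfrac12r(y+a'+b')+\tfrac12a'b'\big)^2+\tfrac1{12}\big(3a'b'+r(a'+b'-y)\big)^2\\
&+\tfrac14(c-d)^2K_1+\tfrac1{12}r^2K_2 .
\end{align*}
Here $g=\tfrac12(a't+dt+yd)$ and
\begin{align*}
E&=\tfrac14(b-b')^2Q(c,d)+\tfrac3{16}t^2(c-d)^2+\tfrac1{12}(3cd+tr)^2+\tfrac{11}{48}t^2r^2,\\
K_1&=y^2+a'^2+b'^2+ya'+yb'+a'b',\\
K_2&=5(y^2+a'^2+b'^2+ya'+yb')+a'b' .
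\end{align*}
The quadratic forms $Q,K_1,K_2$ have diagonally dominant matrices, so they are sums of squares. Hence so are all the Rayleigh differences.

\medskip

Finally we treat matroids on at most six elements. As in \cite{PvZ}, call a matroid of rank $r$ \emph{quaternionic unimodular} if there are vectors $V_i\in\HH^r$ such that $\det(V_BV_B^*)$ is $1$ for bases $B$ and $0$ for the other sets of size $r$. The quaternionic Cauchy-Binet formula of \cite{PvZ} then gives $h_M=\det(\sum x_iV_iV_i^*)$, so the matroid is weakly determinantal.

This class is closed under adding loops and parallel elements. It is also closed under duality: replace $(I\ \ D)$ by $(D^*\ \ I)$. So we need only consider matroids that are simple and cosimple. In rank two, use $(1,0)$ and the vectors $(q,1)$, where $q$ runs through the five vertices of a regular simplex of side $1$ in $\HH=\R^4$. Up to duality, this leaves rank three on six elements with no four on a line. These are the matroids $M(K_4)$, $\mathcal W^3$, $R_6$, $Q_6$, $P_6$ and $U_{3,6}$. The first three are unimodular already over $\C$ (see \cite{COSW}).

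For the other three, regard $\alpha,\beta,\gamma$ and $V_1,\dots,V_5$ from \eqref{config} and \eqref{alphagamma} as quaternionic, and take the following vectors.
\begin{itemize}
\item For $P_6$, which has one three-point line: $V_1,\dots,V_5$ and $(z,1,0)$, where $z$ is given by \eqref{zt} with $R=\sqrt5/2$.
\item For $Q_6$, which has two intersecting three-point lines: $V_1,\dots,V_4$, $(\alpha,1,0)$ and $(0,\beta,1)$.
\item For $U_{3,6}$: $V_1,\dots,V_5$ and $\rho V_5\rho^{-1}$, where $\rho=(1+\qi)/\sqrt2$.
\end{itemize}
Every triple contains some $p\leq4$. After projecting from $p$, the modulus of its determinant is that of a $2\times2$ determinant, which equals $|s_m-s_l|$ when both slopes exist. The only conditions that are not immediate are these. For $P_6$ we need $|z|=|z-1|=|z-\alpha|=|z-\beta|=1$, which is how \eqref{zt} was found. For $Q_6$ we need $|\alpha-\beta|=1$, and $\alpha-\beta=\qi$. For $U_{3,6}$ we need $|\rho s\rho^{-1}-s|=1$ for $s=\alpha,\beta,\gamma,\alpha\gamma$. This holds because each of these has the form $(1\pm\qi\pm\qj\pm\qk)/2$ and conjugation by $\rho$ is a quarter turn about $\qi$. Theorem \ref{mainthm} is proved.

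\section{Example}\label{sec:ex}

With indices taken modulo $5$, let
\[
h(x_0,\dots,x_4)=\sum_{i=0}^4\big(x_i+x_ix_{i+1}-x_ix_{i+2}x_{i+3}-x_ix_{i+1}x_{i+2}x_{i+3}\big).
\]
We show that $h$ is stable and that $\Delta_{14}h$ is not a sum of squares.

Write $(y,u,v)=(x_0,x_2,x_3)$. Then $h=A+Bx_1+Cx_4+Dx_1x_4$ with
\begin{align*}
A&=y+u+v+uv-yuv, & B&=1+y+u-yv-yuv,\\
D&=-(u+v+yu+yv+uv), & C&=1+y+v-yu-yuv .
\end{align*}
In terms of $p=uv$ and $q=(1+u)(1+v)$,
\begin{equation}\label{delta}
\Delta_{14}h=BC-AD=(q^2-q+1)+(1+p+q-pq)\,y+(p^2-p+1)\,y^2 .
\end{equation}
Let $m=p+q-1$, so that $m^2-4pq=(u-v)^2$. The quadratic \eqref{delta} in $y$ has positive leading coefficient, and the negative of its discriminant is
\[
3p^2q^2-2pqm-4pq+3m^2=(u-v)^2+m^2+(m-pq)^2+2p^2q^2 .
\]
Thus $\Delta_{14}h\geq0$ on $\R^3$.

If $x_i'=1/x_{2i}$, then $h(x)=-x_0\cdots x_4\,h(x')$. Consequently
\[
\Delta_{23}h(x)=(x_0x_1x_4)^2\,(\Delta_{14}h)(x')\geq0 .
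\]
Every pair of distinct indices is a cyclic shift of $\{1,4\}$ or $\{2,3\}$, so $h$ is stable by Theorem B.

Suppose $\Delta_{14}h=\sum_l(f_l+yg_l)^2$. Since $\Delta_{14}h$ has degree at most two in each variable, every sum of squares representation has this form with $f_l,g_l\in\R[u,v]$ multi-affine. Now $\sum g_l^2=u^2v^2-uv+1$ contains neither $u^2$ nor $v^2$, so each $g_l$ is a combination of $1$ and $p$. The same argument in the variables $1+u$, $1+v$ shows that each $f_l$ is a combination of $1$ and $q$. As $p$ and $q$ are algebraically independent, the right side of \eqref{delta} is then nonnegative for \emph{all} real $p,q,y$. But it equals $-1/4$ at $p=q=1/2$, $y=-1$.

By the second part of Theorem B, no power of $h$ is determinantal. Since \cite{KPV} works with homogeneous polynomials, we include the short argument for that part in our setting. Let $h^k=c\det L(x)$ as in \eqref{detrep}, over $\C$. For real $x$ the matrix $-L(x)$ is diagonalizable and its eigenvalues are roots of $t\mapsto h(x+t(1,\dots,1))$, so this polynomial annihilates it. Hence $G=hL^{-1}$ is a matrix polynomial. Differentiating $\log\det L$ twice gives
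\[
k\,\Delta_{ij}h=\tr(GA_iGA_j),
\]
which is the sum of the squared moduli of the entries of $A_i^{1/2}GA_j^{1/2}$.

\section{Proof of Theorem \ref{degthm} from Theorems A, B and C}\label{sec:deg}

We start with the case $(n,1,1,1)$ of part (c), which needs two lemmas.

\begin{lemma}\label{closed}
A nonzero limit $h$ of $\F$-determinantal polynomials of degree $N$ is $\F$-determinantal.
\end{lemma}

\begin{proof}
In each representation \eqref{detrep}, multiply the pencil on both sides by $(I+|A_0|)^{-1/2}$. The new coefficients $B_j$ are contractions with $\sum_{j\geq1}B_j=I-|B_0|$. Pass to a subsequence along which they converge, and denote the limits by $B_j$ again. Then
\[
\det\Big(B_0+t\sum_{j\geq1}B_j\Big)=\prod_\lambda\big(\lambda+t(1-|\lambda|)\big),
\]
with $\lambda$ running over the eigenvalues of $B_0$. This is not the zero polynomial. So the scalar factors converge too, and $h=c\det(B_0+\sum x_jB_j)$. The kernel of $I-|B_0|$ reduces $B_0$ and is annihilated by $B_1,\dots,B_d$, so it contributes a factor $\pm1$. On its orthogonal complement a congruence restores the normalization in \eqref{detrep}.
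\end{proof}

The second lemma is the classical factorization of quaternionic polynomials, going back to Niven \cite{Niven}. The variable $x$ is central, and $|G|^2=G\bar G\in\R[x]$.

\begin{lemma}\label{factor}
Let $G\in\HH[x]$ and $|G|^2=\delta_1\delta_2\delta_3$, where the $\delta_j\in\R[x]$ are nonnegative on $\R$. Then $G=g_1g_2g_3$ with $g_j\in\HH[x]$ and $|g_j|^2=\delta_j$.
\end{lemma}

\begin{proof}
If $G=0$, choose any $g_j\in\C[x]$ with $|g_j|^2=\delta_j$. Otherwise each $\delta_j$ is a positive constant times a product of monic nonnegative quadratics. By induction it is enough to show that if such a quadratic $q$ divides $|G|^2$, then $G$ has a right factor $x-\xi$ with $|x-\xi|^2=q$. Write $G=G_0q+r$ with $\deg r\leq1$. Then $q$ divides $|r|^2$. If $r=0$, let $\xi$ be a complex root of $q$. If not, then $r=a(x-\xi)$ with $|x-\xi|^2=q$. In both cases $x-\xi$ is a right factor of $r$ and of $q=(x-\bar\xi)(x-\xi)$.
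\end{proof}

Let $h(x,w_1,w_2,w_3)$ be real stable of multidegree at most $(n,1,1,1)$, and let $p(x)$ be its coefficient of $w_1w_2w_3$. We use the standard facts that taking a leading coefficient in one variable, giving a variable a real value, and applying $1+\epsilon\partial_x$ with $\epsilon$ real all send real stable polynomials to real stable polynomials or to zero (see \cite{Wagner}).

We may assume that $p$ has $n$ distinct real roots. Indeed, substitute $t\mapsto t/(1-\epsilon t)$ in all four variables and multiply by $(1-\epsilon x)^n\prod(1-\epsilon w_j)$. This preserves stability. For small $\epsilon\neq0$ it makes $\deg p=n$, because $h(t,t,t,t)\not\equiv0$. Applying $(1+\epsilon\partial_x)^n$ then makes the roots of $p$ simple \cite{Nuij}. Lemma \ref{closed} lets us send $\epsilon$ to $0$.

There are unique real rational functions $a_j,b_j,c$ of $x$ such that
\begin{equation}\label{normal}
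h/p=y_1y_2y_3-b_1y_1-b_2y_2-b_3y_3+c,\qquad y_j=w_j+a_j .
\end{equation}
Comparing coefficients shows that $pa_j$, $\delta_j:=p^2b_j$ and $\gamma:=p^3c$ are polynomials of degrees at most $n$, $2n$ and $3n$. By Theorem B, applied with $x$ and $w_1$ real and $p(x)\neq0$,
\[
0\leq p^{-2}\Delta_{w_2w_3}h=b_1y_1^2-cy_1+b_2b_3 .
\]
Hence $\delta_1\geq0$, likewise $\delta_2,\delta_3\geq0$, and $\delta_1\delta_2\delta_3-\gamma^2/4\geq0$ on $\R$. The last polynomial is therefore a sum of two squares $r^2+s^2$. Apply Lemma \ref{factor} to $G=\gamma/2+r\qi+s\qj$. We obtain $g_j\in\HH[x]$ of degree at most $n$ with
\[
|g_j|^2=\delta_j,\qquad 2\re(g_1g_2g_3)=\gamma .
\]
By \eqref{normal} and the formula for a $3\times3$ Moore determinant,
\begin{equation}\label{three}
h/p=\det\big(A(x)+\diag(w_1,w_2,w_3)\big),\qquad
A=\frac1p\begin{pmatrix}pa_1&g_3&\bar g_2\\ \bar g_3&pa_2&g_1\\ g_2&\bar g_1&pa_3\end{pmatrix}.
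\end{equation}

It remains to make this linear in $x$. The matrix $A$ is bounded at infinity and has at most simple poles, at the roots $\xi_1,\dots,\xi_n$ of $p$. So
\[
A(x)=A_\infty-\sum_{l=1}^n\frac{R_l}{x-\xi_l}
\]
with self-adjoint coefficients. By \eqref{three}, the principal minors of $A$ are coefficients of $h/p$, so they too have at most simple poles. Hence the principal minors of $R_l$ of orders two and three vanish, and $R_l$ has eigenvalues $0,0,\tr R_l$. The polynomial $p\,(w_j+a_j)$ is stable, being a leading coefficient of $h$ in two variables. So $a_j$ maps $\C_+$ into its closure, and the diagonal of $R_l$ is nonnegative. We conclude that $R_l=v_lv_l^*$ for some $v_l\in\HH^3$. With $V=(v_1\ \cdots\ v_n)$, a Schur complement gives
\[
\det\begin{pmatrix}A_\infty+\diag(w_1,w_2,w_3)&V\\V^*&\diag(x-\xi_1,\dots,x-\xi_n)\end{pmatrix}
=\frac hp\prod_{l=1}^n(x-\xi_l).
\]
The right side is a nonzero constant times $h$. The coefficients of the four variables on the left are projections with sum $I$. Thus $h$ is $\HH$-determinantal.

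\medskip

Next let $h$ be real stable of multidegree at most $n=(n_1,n_2,1)$. Put $x_j=i(1+z_j)/(1-z_j)$ and
\[
f(z)=\frac{h(x)}{h(i,i,i)}\prod_{j=1}^3(1-z_j)^{n_j}.
\]
This polynomial has no zeros in $\D^3$. Since $h$ is real, $f=p+\lambda z_3\tilde p$ with $|\lambda|=1$, where $p=f(z_1,z_2,0)$ and $\tilde p=z_1^{n_1}z_2^{n_2}\overline{p(1/\bar z_1,1/\bar z_2)}$.

For $0<r<1$ the polynomial $p_r=p(rz_1,rz_2)$ has no zeros in $\overline{\D}^2$. So $-\lambda\widetilde{p_r}/p_r$ is inner and in lowest terms, and its numerator has bidegree $(n_1,n_2)$. Let $U_r$ be the unitary provided by Theorem C. Write $W=\diag(Z,z_3)=\sum z_jP_j$, where the $P_j$ are projections. Then
\[
\det(I-U_rW)=g\,(p_r+\lambda z_3\widetilde{p_r}),\qquad g=\det(I-DZ)/p_r .
\]
Because $p_r$ and $\widetilde{p_r}$ are coprime, $g$ is a polynomial. It is constant because $g\widetilde{p_r}$ has bidegree at most $(n_1,n_2)$, and $g(0)=1$. Letting $r\to1$ along a subsequence yields $f=\det(I-UW)$ with $U$ unitary.

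We return to the half plane as in \cite{Ksemi}. Let $V$ be an isometry onto the range of $I-U$. By the spectral theorem, $U=I-2iV(A_0+i)^{-1}V^*$ with $A_0$ self-adjoint. Since $2iz_j/(1-z_j)=x_j-i$,
\[
\det(I-UW)=\frac{\det(I-W)}{\det(A_0+i)}\,\det\Big(A_0+\sum_{j=1}^3x_jV^*P_jV\Big).
\]
Hence $h$ is $\C$-determinantal. Together with Theorem A, this proves all the positive statements.

\medskip

We turn to part (d). If $n$ is not listed in (c), then $d\geq5$, or $d=3$ and $n_3\geq2$, or $d=4$ and $n_2\geq2$. Section \ref{sec:ex} covers $d\geq5$. For the other cases we use the specialized V\'amos polynomial
\[
v=x_1^2x_2^2+4(x_1+x_2+x_3+x_4)(x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4).
\]
It is stable \cite{WW}, and none of its powers has a definite determinantal representation (\cite{Bobs}; see \cite{Kummer} for this form of the statement). The polynomial $v(x_1,x_2,x_3,1)$ lies in $\mathcal S_{(2,2,2)}$ and has total degree four. A representation \eqref{detrep} of one of its powers would homogenize to a definite representation of a power of $v$, so there is none. Now replace $x_3^2$ by $y_1y_2$ and $x_3$ by $(y_1+y_2)/2$. By the Grace-Walsh-Szeg\H{o} theorem the result lies in $\mathcal S_{(2,2,1,1)}$. It has no determinantal power either, as we see by setting $y_1=y_2$.

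For the remaining assertions in (a) and (b), let $e_2(x)=\sum_{i<j\leq m}x_ix_j$ with $m=3$ or $4$. This form has signature $(1,m-1)$. Suppose $e_2(s+it)=1$ with $s\in\R^m$ and $t\in(0,\infty)^m$. Then $e_2(t)>0$ and $s$ is orthogonal to $t$ with respect to $e_2$. So $e_2(s)\leq0$ and $e_2(s)-e_2(t)<0$, which is absurd. Thus $e_2-1$ is stable. Its homogenization is a quadratic form of rank $m+1$. On the other hand, the determinant has rank $3$ on real symmetric $2\times2$ matrices and rank $4$ on complex self-adjoint ones. So $e_2-1$ is not $\R$-determinantal for $m=3$ and not $\C$-determinantal for $m=4$. This completes the proof of Theorem \ref{degthm}.

\section{Proof of Corollary \ref{cor}}

Hyperbolicity with respect to $(0,v)$ means that $P(0,v)\neq0$ and that $t\mapsto P(x+t(0,v))$ has only real roots for every real $x$. Taking $t=i$ shows that $P(1,x_1,\dots,x_4)$ is real stable, and its total degree is $N$. By Theorem \ref{degthm}(c) it has a representation \eqref{detrep} by $N\times N$ quaternionic matrices. Homogenize, and replace each quaternion by its $2\times2$ complex matrix. This squares the determinant and proves the corollary.

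\section{Concluding questions and remarks}

The obstruction in Section \ref{sec:main} depends on the two three-point lines. They confine each of the last two elements to two positions relative to the quaternions generated by the first five. The argument therefore does not apply to uniform matroids, whose basis generating polynomials are the elementary symmetric polynomials.

\begin{question}
Which uniform matroids are weakly determinantal?
\end{question}

For multi-affine polynomials with arbitrary real coefficients there is still a gap between our two theorems. Up to four variables, stability alone gives a determinantal power. In five variables it does not. In seven variables, not even sums of squares for all Rayleigh differences are enough.

\begin{question}
Suppose $h$ is a nonzero real multi-affine polynomial in five or six variables and every $\Delta_{ij}h$ is a sum of squares. Must some power of $h$ be determinantal?
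\end{question}

Finally, our negative results concern powers only. They do not exclude determinantal representations of other multiples, and so they do not decide whether the associated hyperbolicity cones are spectrahedral.

\begin{thebibliography}{99}

\bibitem{AV} A. Al Ahmadieh and C. Vinzant, \emph{Determinantal representations and the image of the principal minor map}, Int. Math. Res. Not. (2024).

\bibitem{Aslaksen} H. Aslaksen, \emph{Quaternionic determinants}, Math. Intelligencer \textbf{18} (1996).

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{Multivariate P\'olya-Schur classification problems in the Weyl algebra}, Proc. Lond. Math. Soc. \textbf{101} (2010).

\bibitem{Bhpp} P. Br\"and\'en, \emph{Polynomials with the half-plane property and matroid theory}, Adv. Math. \textbf{216} (2007).

\bibitem{Bobs} P. Br\"and\'en, \emph{Obstructions to determinantal representability}, Adv. Math. \textbf{226} (2011).

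\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. \textbf{32} (2004).

\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007).

\bibitem{Ktri} G. Knese, \emph{Schur-Agler class rational inner functions on the tridisk}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{Ksemi} G. Knese, \emph{Determinantal representations of semihyperbolic polynomials}, Michigan Math. J. \textbf{65} (2016).

\bibitem{Kkum} G. Knese, \emph{Kummert's approach to realization on the bidisk}, Indiana Univ. Math. J. \textbf{70} (2021).

\bibitem{Kummer} M. Kummer, \emph{A note on the hyperbolicity cone of the specialized V\'amos polynomial}, Acta Appl. Math. \textbf{144} (2016).

\bibitem{KN} M. Kummer and T. Netzer, \emph{The generalized Lax conjecture for strictly hyperbolic polynomials}, arXiv:2609.24542.

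\bibitem{KPV} M. Kummer, D. Plaumann and C. Vinzant, \emph{Hyperbolic polynomials, interlacers, and sums of squares}, Math. Program. \textbf{153} (2015).

\bibitem{KS} M. Kummer and B. Sert, \emph{Matroids on eight elements with the half-plane property and related concepts}, SIAM J. Discrete Math. \textbf{37} (2023).

\bibitem{Kummert} A. Kummert, \emph{Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix}, Circuits Systems Signal Process. \textbf{8} (1989).

\bibitem{Netzer} T. Netzer, \emph{Clifford realizations of hyperbolic cubics}, arXiv:2609.12957.

\bibitem{NT} T. Netzer and A. Thom, \emph{Polynomials with and without determinantal representations}, Linear Algebra Appl. \textbf{437} (2012).

\bibitem{Niven} I. Niven, \emph{Equations in quaternions}, Amer. Math. Monthly \textbf{48} (1941).

\bibitem{Nuij} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. \textbf{23} (1968).

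\bibitem{OpenAI} OpenAI, \emph{A nonspectrahedral hyperbolicity cone}, preprint, github.com/openai/math, 2026.

\bibitem{PvZ} R. A. Pendavingh and S. H. M. van Zwam, \emph{Skew partial fields, multilinear representations of matroids, and a matrix tree theorem}, Adv. in Appl. Math. \textbf{50} (2013).

\bibitem{Saunderson} J. Saunderson, \emph{Certifying polynomial nonnegativity via hyperbolic optimization}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019).

\bibitem{Wagner} D. G. Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. \textbf{48} (2011).

\bibitem{WW} D. G. Wagner and Y. Wei, \emph{A criterion for the half-plane property}, Discrete Math. \textbf{309} (2009).

\end{thebibliography}

\end{document}
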